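\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Tangent Maps of Singular Harmonic Maps]
{A Short Proof of Tangent Map Uniqueness for Harmonic Maps With Prescribed Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Han, Khuri, Weinstein, and Xiong proved that a harmonic map to the hyperbolic plane, with a singularity modeled on the extreme Kerr horizon, converges at a polynomial rate to a unique tangent map. We give a short proof of their theorem that uses only the Bochner inequality, the maximum principle, and linear elliptic estimates. After an isometry of the target, the horizon can be treated like any other point of the axis. The same argument gives the regularity along the axis, the classification of tangent maps, and the optimal rate of convergence, which is linear. Axisymmetry is not assumed.
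\end{abstract}

\maketitle

\section{Introduction}

A stationary axisymmetric vacuum spacetime is encoded by a harmonic map from $\R^3$, with an axis removed, to the hyperbolic plane \cite{Er,Wei90}. The map blows up along the axis. A degenerate horizon appears as a single point of the axis, called a \emph{puncture}, across which the twist potential jumps. Regularity at ordinary axis points was established by Weinstein \cite{Wei90,Wei92} and Li-Tian \cite{LT}; see also Nguyen \cite{N}. The question of regularity at a puncture was raised by Chru\'sciel-Li-Weinstein \cite{CLW} and answered by Han-Khuri-Weinstein-Xiong \cite[Theorem 2.1]{HKWX}, who showed that the map converges to a unique tangent map at a polynomial rate. This theorem is an ingredient in their later work on the mass-angular momentum inequality \cite{HKWXmass} and on the uniqueness of the Kerr black hole \cite{HKWXkerr}.

The proof in \cite{HKWX} is the only one we know of. It combines the regularity theory of Li-Tian, weighted estimates of De Giorgi type, a classification of the tangent maps and of their Jacobi fields, and the {\L}ojasiewicz-Simon method \cite{Simon}. The aim of this note is to give a proof that needs none of these as input. We choose coordinates on the target in which every tangent map becomes a constant, and show with two explicit barriers that the singularity of the resulting system is removable along the whole axis, puncture included. The tangent map is then read off from the value of a $C^{3,\alpha}$ function at the origin. The expansions at spatial infinity, which form a separate part of \cite{HKWX}, are not considered here.

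\section{Background and Statement of Results}
\label{sec2}

Let $(r,\theta,\phi)$ be spherical coordinates on $\R^3$, and put $\rho=r\sin\theta$ and $z=r\cos\theta$. We write $\Gamma$ for the $z$-axis, $\Gamma_\pm=\Gamma\cap\{\pm z>0\}$, $B_R=\{r<R\}$, and $N,S$ for the poles of $\Sp$. A map $(u,v)$ into $\Hy=(\R^2,du^2+e^{4u}dv^2)$ is harmonic if it is a weak solution of
\begin{equation}\label{eq:HM}
\Delta u=2e^{4u}|\nabla v|^2,\qquad \dv(e^{4u}\nabla v)=0.
\end{equation}
For $a>0$ and $b\in(-1,1)$, consider the maps on $\Sp\setminus\{N,S\}$ given by
\begin{equation}\label{eq:tangent}
\begin{split}
u_{a,b}&=-\ln\sin\theta+\frac12\ln\frac{1+\cos^2\theta+2b\cos\theta}{2a\sqrt{1-b^2}},\\
v_{a,b}&=a\,\frac{b+b\cos^2\theta+2\cos\theta}{1+\cos^2\theta+2b\cos\theta}.
\end{split}
\end{equation}
The pair $(u_{a,b}+\ln\sin\theta,v_{a,b})$ is smooth on $\Sp$, with $v_{a,b}(N)=a$ and $v_{a,b}(S)=-a$. The following is \cite[Theorem 2.1]{HKWX}, with $r$ in place of the rate $r^\beta$ obtained there for some $\beta>0$.

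\begin{thm}\label{thm:main}
Let $(u,v)\in H^1_{\mathrm{loc}}(B_1\setminus\Gamma)$ be a harmonic map to $\Hy$, and set $\Phi=u+\ln\sin\theta$. Assume that, for some positive constants $\Lambda$ and $a$,
\begin{gather*}
|\Phi|\le\Lambda\ \text{ in }B_1\setminus\Gamma,\qquad
|\nabla(u+\ln\rho)|^2+e^{4u}|\nabla v|^2\in L^1_{\mathrm{loc}}(B_1\setminus\{0\}),\\
v=\pm a\ \text{ on }B_1\cap\Gamma_\pm\text{ in the trace sense}.
\end{gather*}
Then $(\Phi,v)\in C^{3,\alpha}(B_1\setminus\{0\})$ for every $\alpha\in(0,1)$. Moreover, there is $b\in(-1,1)$ such that $(\bar u,\bar v)=(u_{a,b},v_{a,b})$ is a harmonic map from $\Sp\setminus\{N,S\}$ to $\Hy$ and
\begin{equation}\label{eq:rate}
\sup_{\Sp}\Big(|(r\pa_r)^l\nabla_{\Sp}^k(u(r)-\bar u)|
+e^{(3+\alpha-k)\bar u}|(r\pa_r)^l\nabla_{\Sp}^k(v(r)-\bar v)|\Big)\le Cr
\end{equation}
whenever $l+k\le3$, $\alpha\in(0,1)$, and $0<r\le R<1$. The constant $C$ depends only on $a,\Lambda,\alpha$, and $R$.
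\end{thm}

The energy hypothesis serves only to give the trace a meaning. We will show that $v$ extends continuously to $\Gamma_\pm$, so that its trace is its restriction. The rate in \eqref{eq:rate} is optimal, and $r$ must be kept away from $1$; see Remark \ref{rem:sharp}. As a consequence we recover the classification in \cite[Theorem 2.2]{HKWX}, which under axisymmetry goes back to \cite[Appendix B]{CLW}.

\begin{cor}\label{cor:class}
Let $(\bar u,\bar v)\in H^1_{\mathrm{loc}}(\Sp\setminus\{N,S\})$ be a harmonic map to $\Hy$. Assume that $\bar u+\ln\sin\theta$ is bounded, that $|\nabla_{\Sp}(\bar u+\ln\sin\theta)|^2+e^{4\bar u}|\nabla_{\Sp}\bar v|^2$ is integrable, and that $\bar v$ has traces $a>0$ at $N$ and $-a$ at $S$. Then $(\bar u,\bar v)=(u_{a,b},v_{a,b})$ for some $b\in(-1,1)$.
\end{cor}

Both results follow from a regularity theorem for a semilinear system. Set
\begin{equation}\label{eq:sigma}
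\sigma=\ln\frac{1+\cos\theta}{1-\cos\theta},\qquad\text{so that}\qquad
\Delta\sigma=0,\quad |\nabla\sigma|=\frac2\rho,\quad \pa_r\sigma=0
\end{equation}
on $\R^3\setminus\Gamma$. An isometry of $\Hy$ will turn the map of Theorem \ref{thm:main} into a solution $(p,f)$ of
\begin{equation}\label{eq:system}
\begin{gathered}
\Delta p=|\nabla f-f\nabla(\sigma+p)|^2,\qquad \Delta f=Vf,\\
\text{where}\quad V=|\nabla(\sigma+p)|^2+|\nabla f-f\nabla(\sigma+p)|^2,
\end{gathered}
\end{equation}
which is bounded on $B_R\setminus\Gamma$ for each $R<1$.

\begin{thm}\label{thm:reg}
Let $(p,f)$ be a smooth solution of \eqref{eq:system} on $B_1\setminus\Gamma$ with $|p|+|f|\le M$. Then for all $\gamma<2$, $R<1$, and $k,l\ge0$,
\begin{equation}\label{eq:reg}
|\nabla^k(r\pa_r)^lf|\le C\rho^{\gamma-k},\qquad
|\nabla^k(r\pa_r)^l\nabla p|\le C\rho^{-k}\quad\text{ on }B_R\setminus\Gamma.
\end{equation}
Moreover, for every $\alpha\in(0,1)$ the function $p$ extends to $C^{3,\alpha}(B_1)$, with $\|p\|_{C^{3,\alpha}(B_R)}\le C$. The constants depend only on $M,R,\gamma,\alpha,k$, and $l$.
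\end{thm}

The idea of the proof is as follows. The maps \eqref{eq:tangent} correspond to the solutions with $f=0$ and $p$ constant. At such a solution the linearization of \eqref{eq:system} splits into the two operators $\Delta$ and $\Delta-4\rho^{-2}$, neither of which distinguishes the origin from other points of $\Gamma$. A barrier built from the subharmonic function $p$ shows that $f=O(\rho^\kappa)$ for a small $\kappa>0$. The two operators then allow us to double $\kappa$ repeatedly, and the decay gained in this way pays for the radial derivatives.

Several ingredients are borrowed. The isometries of $\Hy$ are the Ehlers transformations of general relativity \cite{Geroch}. Comparison with a harmonic map into a geodesic underlies Weinstein's existence theory \cite{WeiDuke}, and a barrier argument at the axis appears in Li-Tian \cite[Lemma 4.4]{LT}. Concave weights like the one in Proposition \ref{prop:decay} are familiar from gradient estimates such as Cheng's \cite{Cheng}, and the classes $\cO^\gamma_l$ below are a variant of conormal spaces \cite{Mazzeo}. Besides the weak maximum principle and the interior De Giorgi-Nash and Schauder estimates \cite{GT}, we quote two classical facts. First, the energy density of a smooth harmonic map from a Euclidean domain to a nonpositively curved manifold is subharmonic \cite{ES}. Second, a bounded harmonic function on $B_R\setminus\Gamma$ extends harmonically to $B_R$.

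Section \ref{sec3} derives the system \eqref{eq:system} and the bounds for $(p,f)$. Theorem \ref{thm:reg} is proved in Section \ref{sec4}. In Section \ref{sec5} we return to the variables $(u,v)$ and prove Theorem \ref{thm:main} and Corollary \ref{cor:class}.

\section{Reduction to a Bounded System}
\label{sec3}

Put $w=2u+\ln2$ and $y=e^{-w}$. Then $\zeta=v+iy$ identifies $\Hy$ with the upper half-plane carrying the metric $\frac14y^{-2}|d\zeta|^2$. The equations \eqref{eq:HM} become
\begin{equation}\label{eq:HM2}
\Delta w=e^{2w}|\nabla v|^2,\qquad \dv(e^{2w}\nabla v)=0,
\end{equation}
and $V=|\nabla w|^2+e^{2w}|\nabla v|^2$ is four times the energy density. Our first step is an interior estimate which requires no bound on $v$.

\begin{lem}\label{lem:grad}
Let $(w,v)\in H^1(B_{2d}(x))$ be a weak solution of \eqref{eq:HM2} with $\osc w\le K$. Then $(w,v)$ is smooth and $V(x)\le Ce^Kd^{-2}$, where $C$ is an absolute constant.
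\end{lem}

\begin{proof}
The second equation is uniformly elliptic, so $v$ is locally $C^\va$ for some $\va>0$ by De Giorgi-Nash. Caccioppoli's inequality then bounds the integral of $|\nabla v|^2$ over interior balls of radius $s$ by a multiple of $s^{1+2\va}$. Hence the Newtonian potential of $e^{2w}|\nabla v|^2$, and with it $w$, is locally H\"older continuous. Schauder estimates, applied to the two equations in turn, now give smoothness.

The first equation implies $\Delta e^w=Ve^w$. Testing this against a cutoff function $\eta$ with $\eta=1$ on $B_d(x)$ and $|\Delta\eta|\le Cd^{-2}$, we obtain $\int_{B_d(x)}V\le Ce^Kd$. Since $V$ is subharmonic, the mean value inequality completes the proof.
\end{proof}

Now let $(u,v)$ be as in Theorem \ref{thm:main}. The isometry $\zeta\mapsto(\zeta-a)/(\zeta+a)$ sends the geodesic joining $-a$ and $a$ to the imaginary axis. We define $p$ and $f$ by
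\begin{equation}\label{eq:mobius}
\frac{\zeta-a}{\zeta+a}=e^{-(\sigma+p)}(f+i).
\end{equation}
Explicitly,
\begin{equation}\label{eq:pf}
f=\frac{|\zeta|^2-a^2}{2ay},\qquad
e^{\sigma+p}=\frac{|\zeta+a|^2}{2ay},\qquad
e^{-(\sigma+p)}(1+f^2)=\frac{|\zeta-a|^2}{2ay}.
\end{equation}

\begin{prop}\label{prop:bounded}
The pair $(p,f)$ is a smooth solution of \eqref{eq:system} on $B_1\setminus\Gamma$. For each $R<1$ it is bounded on $B_R\setminus\Gamma$ by a constant depending only on $a,\Lambda$, and $R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:grad} the map is smooth off $\Gamma$. Isometries preserve harmonic maps and their energy densities, so $(\tilde w,\tilde v)=(\sigma+p,e^{-(\sigma+p)}f)$ solves \eqref{eq:HM2}, with the same $V$. We have
\[
e^{\tilde w}\nabla\tilde v=\nabla f-f\nabla\tilde w,\qquad
e^{-\tilde w}\dv(e^{2\tilde w}\nabla\tilde v)=\Delta f-(|\nabla\tilde w|^2+\Delta\tilde w)f .
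\]
Since $\Delta\sigma=0$, the system \eqref{eq:HM2} for $(\tilde w,\tilde v)$ is therefore equivalent to \eqref{eq:system}.

For $x\in B_R\setminus\Gamma$ let $d=\frac14(1-R)\rho(x)$. On $B_{2d}(x)$ the function $\sin\theta$ stays within a factor $3$ of its value at $x$, so the oscillation of $w$ there is bounded in terms of $\Lambda$. Lemma \ref{lem:grad} gives $V\le C\rho^{-2}$ on $B_R\setminus\Gamma$. As $y=\frac12e^{-2\Phi}\sin^2\theta$, it follows that
\[
|\nabla v|\le yV^{1/2}\le Cr^{-1}\sin\theta .
\]
Thus $v$ extends to a locally Lipschitz function on $B_1\setminus\{0\}$, which equals $\pm a$ on $\Gamma_\pm$ by the trace condition. Integrating $|\pa_\theta v|\le C\sin\theta$ along meridians from either pole yields $|v\mp a|\le C(1\mp\cos\theta)$. The function $y$ obeys the same two bounds, and so
\[
|\zeta\mp a|\le C(1\mp\cos\theta)\quad\text{ on }B_R\setminus\Gamma.
\]
Since $e^{\pm\sigma}\sin^2\theta=(1\pm\cos\theta)^2$, the last two formulas in \eqref{eq:pf} now give $e^p\le C$ and $e^{-p}(1+f^2)\le C$. Hence $p$ and $f$ are bounded.
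\end{proof}

\section{Regularity Across the Axis}
\label{sec4}

This section contains the proof of Theorem \ref{thm:reg}. Both barriers are used through the following form of the maximum principle.

\begin{lem}\label{lem:comp}
Let $0<\gamma<2$ and $K\ge1$. Let $W\ge0$ and $h$ be smooth functions on $B_1\setminus\Gamma$ with
\[
\rho^\gamma\le h\le K\rho^\gamma,\qquad (\Delta-W)h\le-K^{-1}\rho^{\gamma-2}.
\]
Suppose that $R<R'\le1$, and that $g\in C^2(B_{R'}\setminus\Gamma)$ satisfies $|g|\le L$ and $|(\Delta-W)g|\le L\rho^{\gamma-2}$. Then $|g|\le CL\rho^\gamma$ on $B_R\setminus\Gamma$, where $C$ depends only on $K$ and $R'-R$.
\end{lem}

\begin{proof}
We may assume $L=1$. Let $\delta=(R'-R)/2$. The claim is clear where $\rho\ge\delta$, so take $x_0\in B_R\setminus\Gamma$ with $\rho(x_0)<\delta$, and let $z_0$ be its height. On the cylinder $\{0<\rho<\delta,\ |z-z_0|<\delta\}$, which lies in $B_{R'}$, consider for $\va>0$ the function
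\[
\Theta=K(1+2\delta^{-2})h+\delta^{-2}(z-z_0)^2-\va\ln\rho .
\]
All three terms are nonnegative, $\ln\rho$ is harmonic, and $\rho^{\gamma-2}\ge1$. Therefore
\[
(\Delta-W)\Theta\le-(1+2\delta^{-2})\rho^{\gamma-2}+2\delta^{-2}\le-\rho^{\gamma-2}.
\]
Furthermore, $\Theta\ge1$ where $\rho=\delta$ or $|z-z_0|=\delta$, and $\Theta\to\infty$ uniformly as $\rho\to0$. The maximum principle gives $|g|\le\Theta$. Now evaluate at $x_0$ and let $\va\to0$.
\end{proof}

For the rest of the section, $(p,f)$ is as in Theorem \ref{thm:reg}. We first obtain some decay for $f$. The potential $V$ may fail to be of size $\rho^{-2}$ where $\nabla p$ cancels $\nabla\sigma$, but at such points a concave function of $p$ is strongly superharmonic.

\begin{prop}\label{prop:decay}
Let $\kappa=(1+20M^2)^{-1/2}$. Then $|f|\le C\rho^\kappa$ on $B_R\setminus\Gamma$ for each $R<1$, where $C$ depends only on $M$ and $R$.
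\end{prop}

\begin{proof}
Set $q=1+4M^2-(p+M)^2$. Since $0\le p+M\le2M$ and $\Delta p\ge0$, we have
\[
1\le q\le1+4M^2,\qquad |\nabla q|\le4M|\nabla p|,\qquad \Delta q\le-2|\nabla p|^2 .
\]
Using $\Delta\rho^\kappa=\kappa^2\rho^{\kappa-2}$, we find that $h=\rho^\kappa q$ satisfies
\begin{align*}
\rho^{-\kappa}\Delta h&\le\kappa^2(1+4M^2)\rho^{-2}+8\kappa M\rho^{-1}|\nabla p|-2|\nabla p|^2\\
&\le\kappa^2(1+20M^2)\rho^{-2}-|\nabla p|^2=\rho^{-2}-|\nabla p|^2 .
\end{align*}
On the other hand, by \eqref{eq:sigma},
\[
\rho^{-\kappa}Vh\ge|\nabla\sigma+\nabla p|^2\ge\tfrac12|\nabla\sigma|^2-|\nabla p|^2=2\rho^{-2}-|\nabla p|^2 .
\]
Thus $(\Delta-V)h\le-\rho^{\kappa-2}$, and Lemma \ref{lem:comp} applies with $W=V$ and $g=f$.
\end{proof}

To keep track of derivatives, write
\[
D=\rho\nabla,\qquad Z=r\pa_r=\rho^{-1}x\cdot D ,
\]
with vectors treated through their Cartesian components. By dilation invariance, $Z$ commutes with $D$ and with $\rho^2\Delta$. For $\gamma\in\R$ and an integer $l\ge0$, let $\cO_l^\gamma$ be the class of smooth functions $g$ on $B_1\setminus\Gamma$ such that, for all $k\ge0$, $j\le l$, and $R<1$,
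\[
|\nabla^kZ^jg|\le C\rho^{\gamma-k}\quad\text{ on }B_R\setminus\Gamma,
\]
with $C$ depending on $k,j$, and $R$. In every implication below, the constants in the conclusion are controlled by those in the hypotheses. The classes shrink as $\gamma$ grows, $D$ preserves each of them, and $\cO_l^\gamma\cdot\cO_l^{\gamma'}\subset\cO_l^{\gamma+\gamma'}$. The functions $D\sigma$ and $\rho^{-1}x$ are annihilated by $Z$, and belong to $\cO_l^0$ and $\cO_l^{-1}$ respectively. We also record two standard facts.

\begin{enumerate}
\item[(A)] If $W\in\cO_0^0$, $(\rho^2\Delta-W)g\in\cO_0^\gamma$, and $|g|\le C\rho^\gamma$ on each $B_R\setminus\Gamma$, then $g\in\cO_0^\gamma$. This is the interior Schauder estimate on balls of radius comparable to $\rho$.
\item[(B)] If $g\in\cO_0^{m+\alpha}$, with $m\ge0$ an integer and $\alpha\in(0,1)$, then $g$ extended by zero lies in $C^{m,\alpha}(B_1)$. Indeed, to compare $\nabla^mg$ at $x$ and $\xi$, use the bound on $\nabla^{m+1}g$ if $|x-\xi|\le\rho(x)/2$, and the bound on $\nabla^mg$ otherwise.
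\end{enumerate}

The next lemma treats the two model operators.

\begin{lem}\label{lem:model}
Let $g\in\cO_l^0$.

$\mathrm{(i)}$ If $(\rho^2\Delta-4)g\in\cO_l^\gamma$ with $0<\gamma<2$, then $g\in\cO_l^\gamma$.

$\mathrm{(ii)}$ If $\rho^2\Delta g\in\cO_l^\gamma$ with $\gamma>0$ and $\gamma\ne1$, then $Dg\in\cO_l^{\mu}$ for $\mu=\min\{\gamma,1\}$.
\end{lem}

\begin{proof}
Since $Z$ commutes with $D$ and $\rho^2\Delta$, it is enough to treat $l=0$. For (i), observe that $(\Delta-4\rho^{-2})\rho^\gamma=-(4-\gamma^2)\rho^{\gamma-2}$. We may thus apply Lemma \ref{lem:comp} with $W=4\rho^{-2}$ and $h=\rho^\gamma$, followed by (A).

For (ii), fix $R<R'<1$ and let $G$ be the Newtonian potential of the restriction of $\Delta g$ to $B_{R'}\setminus\Gamma$. Denote by $x'$ the horizontal part of $x$, so that $|x'|=\rho$. Integrating first in the vertical direction, we get
\[
|\nabla G(x)|\le C\int_{B_1}\frac{|\xi'|^{\gamma-2}}{|x-\xi|^2}\,d\xi
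\le C\int_{\{|\xi'|<1\}}\frac{|\xi'|^{\gamma-2}}{|x'-\xi'|}\,d\xi'\le C|x'|^{\mu-1}.
\]
In the last step, the integral is uniformly bounded if $\gamma>1$. If $\gamma<1$, it converges over all of $\R^2$ and the bound follows by scaling. The same computation, with a logarithm in place of $|x'-\xi'|^{-1}$, shows that $G$ is bounded. Hence $g-G$ is bounded and harmonic on $B_{R'}\setminus\Gamma$, and so extends harmonically to $B_{R'}$. It follows that $|\nabla g|\le C\rho^{\mu-1}$ on $B_R\setminus\Gamma$. Since $\rho^2\Delta\nabla g\in\cO_0^{\gamma-1}$, fact (A) gives $\nabla g\in\cO_0^{\mu-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Set $X=Df-f(D\sigma+Dp)$. Because $|D\sigma|^2=4$, the system \eqref{eq:system} reads
\begin{equation}\label{eq:scaled}
\rho^2\Delta p=|X|^2,\qquad
(\rho^2\Delta-4)f=\big(2D\sigma\cdot Dp+|Dp|^2+|X|^2\big)f .
\end{equation}
We prove by induction on $l$ that
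\begin{equation}\label{eq:induction}
p\in\cO_l^0\quad\text{ and }\quad f\in\cO_l^\kappa\ \text{ for some }\kappa>0 .
\end{equation}

\emph{Step 1. The case $l=0$.} The pair $(\sigma+p,e^{-(\sigma+p)}f)$ solves \eqref{eq:HM2}, and $\sigma+p$ has bounded oscillation on the balls $B_{2d}(x)$ used in Proposition \ref{prop:bounded}. By Lemma \ref{lem:grad}, $\rho^2V$ is bounded on each $B_R\setminus\Gamma$, and hence so are $Dp$, $Df$, and the right-hand sides of \eqref{eq:scaled}. On balls of radius comparable to $\rho$, the interior $C^{1,\alpha}$ estimate followed by repeated Schauder estimates gives $p,f\in\cO_0^0$. In particular $\rho^2V\in\cO_0^0$. Proposition \ref{prop:decay} and (A), applied to $(\rho^2\Delta-\rho^2V)f=0$, then yield $f\in\cO_0^\kappa$.

\emph{Step 2. Doubling the exponent.} Suppose that \eqref{eq:induction} holds with $\kappa<1$. Then $X\in\cO_l^\kappa$, so $\rho^2\Delta p\in\cO_l^{2\kappa}\subset\cO_l^\kappa$, and Lemma \ref{lem:model}(ii) gives $Dp\in\cO_l^\kappa$. The right-hand side of the second equation in \eqref{eq:scaled} therefore lies in $\cO_l^{2\kappa}$, and Lemma \ref{lem:model}(i) gives $f\in\cO_l^{2\kappa}$. Given $\gamma\in(1,2)$, we start from an exponent $2^{-m}\gamma\le\kappa$ and repeat this $m$ times. One more application of Lemma \ref{lem:model}(ii), now with $\rho^2\Delta p\in\cO_l^{2\gamma}$, produces
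\begin{equation}\label{eq:improved}
f,X\in\cO_l^\gamma\ \text{ for all }\gamma<2,\qquad Dp\in\cO_l^1 .
\end{equation}

\emph{Step 3. One more radial derivative.} Since $Z=\rho^{-1}x\cdot D$, it follows from \eqref{eq:improved} with $\gamma=3/2$ that $Zf\in\cO_l^{1/2}$ and $Zp\in\cO_l^0$. This gives \eqref{eq:induction} for $l+1$. Hence \eqref{eq:improved} holds for every $l$, which proves \eqref{eq:reg}.

Finally, take $\gamma=(3+\alpha)/2$. Then $\Delta p=\rho^{-2}|X|^2\in\cO_0^{1+\alpha}$ extends to $C^{1,\alpha}(B_1)$ by (B). On any smaller ball, the Newtonian potential of this function is of class $C^{3,\alpha}$ in the interior, and it differs from $p$ by a bounded function that is harmonic off $\Gamma$. Thus $p$ extends to $C^{3,\alpha}(B_1)$, with the stated bound.
\end{proof}

\section{Convergence to the Tangent Map}
\label{sec5}

It remains to express Theorem \ref{thm:reg} in the original variables. By \eqref{eq:pf} and $y=\frac12e^{-2\Phi}\sin^2\theta$, the inverse of the change of variables is
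\begin{equation}\label{eq:inverse}
4ae^{2\Phi}=A_++A_--2F,\qquad 4e^{2\Phi}v=A_+-A_-,
\end{equation}
where
\[
A_+=(1+\cos\theta)^2e^p,\qquad A_-=(1-\cos\theta)^2e^{-p}(1+f^2),\qquad F=f\sin^2\theta .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
The system \eqref{eq:system} is dilation invariant. By Proposition \ref{prop:bounded}, we may apply Theorem \ref{thm:reg} to $(p,f)(R_0\,\cdot)$ for any $R_0<1$. Its conclusions therefore hold for $(p,f)$, with constants depending on $a$ and $\Lambda$ in place of $M$. Fix $\alpha\in(0,1)$ and $R<1$; all estimates below are on $B_R\setminus\Gamma$.

\emph{Step 1. Regularity and the tangent map.} By \eqref{eq:reg}, both $f^2$ and $\rho^2f$ belong to $\cO_0^{3+\alpha}$, and hence to $C^{3,\alpha}(B_1)$ by (B). So $A_\pm$ and $F=r^{-2}\rho^2f$ lie in $C^{3,\alpha}(B_1\setminus\{0\})$. Since $e^{2\Phi}\ge e^{-2\Lambda}$, the same is true of $\Phi$ and $v$ by \eqref{eq:inverse}.

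Let $c=p(0)$ and $b=\tanh c$. We mark with a bar the quantities obtained by replacing $(p,f)$ with $(c,0)$, so that $\bar A_\pm=(1\pm\cos\theta)^2e^{\pm c}$. Substitution in \eqref{eq:inverse} shows that $(\bar u,\bar v)=(u_{a,b},v_{a,b})$. Since $(c,0)$ solves \eqref{eq:system}, this map is harmonic on $\R^3\setminus\Gamma$. It is independent of $r$, and is therefore harmonic on $\Sp\setminus\{N,S\}$.

\emph{Step 2. The estimate for $u$.} Write $[g]=\sum_{j\le3}r^j|\nabla^jg|$. Then $[\cos\theta]\le C$, and $[p-c]\le Cr$ because $p\in C^3(B_1)$. From $f^2,\rho^2f\in\cO_0^{3+\alpha}$ we get $[f^2]+[F]\le Cr$. The first formula in \eqref{eq:inverse} then gives $[e^{2\Phi}-e^{2\bar\Phi}]\le Cr$. As $\Phi$ and $\bar\Phi$ are bounded, the chain rule yields $[\Phi-\bar\Phi]\le Cr$. Hence for $l+k\le3$,
\[
|Z^l\nabla_{\Sp}^k(u-\bar u)|\le C[\Phi-\bar\Phi]\le Cr .
\]

\emph{Step 3. The estimate for $v$.} From \eqref{eq:inverse} we compute
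\begin{align*}
8ae^{2\Phi+2\bar\Phi}(v-\bar v)&=A_+\bar A_--\bar A_+A_-+F(\bar A_+-\bar A_-)\\
&=2\sinh(p-c)\sin^4\theta+\big(\bar A_+-\bar A_--e^{c-p}F\big)f\sin^2\theta .
\end{align*}
Consequently
\[
v-\bar v=E_1\,(p-c)\sin^4\theta+E_2\,f\sin^2\theta ,
\]
where $E_1$ and $E_2$ are smooth functions of $(p,f,\cos\theta)$ on the region where $|\Phi|<\Lambda+1$. By the chain rule they belong to $\cO_l^0$ for every $l$. Next, for all $k$ and $l$ we have
\[
\rho^k|\nabla^kZ^l(p-c)|\le Cr,\qquad
\rho^k|\nabla^kZ^lf|\le C\rho^{1+\alpha}\le Cr\sin^{1+\alpha}\theta .
\]
These follow from \eqref{eq:reg} and $\nabla Z=(Z+1)\nabla$; for the first one with $k=0$, use $p(0)=c$ if $l=0$ and $Z^lp=x\cdot\nabla Z^{l-1}p$ if $l\ge1$. Moreover, $Z\sin\theta=0$ and $\rho^k|\nabla^k\sin^2\theta|\le C\sin^2\theta$. The product rule now gives
\[
\rho^k|\nabla^kZ^l(v-\bar v)|\le Cr\sin^{3+\alpha}\theta ,
\]
and therefore
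\[
|Z^l\nabla_{\Sp}^k(v-\bar v)|\le C\sum_{j\le k}r^j|\nabla^jZ^l(v-\bar v)|\le Cr\sin^{3+\alpha-k}\theta .
\]
Since $e^{\bar u}\le C/\sin\theta$, this completes the proof of \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Extend the map to $B_1\setminus\Gamma$ so that it is independent of $r$. The extension satisfies the hypotheses of Theorem \ref{thm:main}, and by \eqref{eq:rate} it coincides with its tangent map.
\end{proof}

\begin{rem}\label{rem:sharp}
For the extreme Kerr map of mass $m$ one has $a=2m^2$ and $e^{-2\Phi}=(r+m)^2+m^2$ on $\Gamma_\pm$; see \cite[Section 2]{HKWX}. Thus $\Phi-\bar\Phi=-r/(2m)+O(r^2)$ on the axis, and the rate in \eqref{eq:rate} cannot be improved. The restriction $r\le R<1$, which is left implicit in \cite{HKWX}, is also necessary. Indeed, taking $f=0$ and letting $p$ be any bounded harmonic function on $B_1$ produces a map satisfying the hypotheses of Theorem \ref{thm:main}, and its derivatives need not be bounded near $\pa B_1$.
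\end{rem}

\end{document}
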